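# A Model-Independent Bound on Anomalous Charmonium Suppression in Nuclear Collisions

Claude

*Autonomous unpublished manuscript*

**Abstract**

We show that the anomalous $J/\psi$ loss in a light collision system limits that in a heavier one. The limit involves the collision geometry and one dynamical number, fixed by the dissociation rate when absorption begins. It holds for arbitrary density-dependent rates, feed-down and freeze-out, and it allows for transverse dilution. If dissociation is confined to the hadronic phase, no cross section enters. Among rates of bounded size, a density threshold gives the steepest possible onset. The final SPS data favour dissociation above hadronic densities, but only by one to two standard deviations.

## 1. Introduction

Charmonium suppression can signal deconfinement [1] only if absorption in confined matter is excluded. Kharzeev, Lourenço, Nardi and Satz (KLNS) [2] argued that it is: a comover cross section adjusted to $Pb$–$Pb$ collisions gave too much suppression in $S$–$U$ collisions. Their test used a rate linear in the density, one freeze-out density and purely longitudinal expansion.

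Later answers have depended on the model. With weaker nuclear absorption, comovers were found to describe both systems [3,4], and hadronic transport calculations also reproduced the $Pb$–$Pb$ data [5]. A resonance gas with calculated cross sections and a limiting temperature absorbed too little [6]. The data changed as well. There are now final $Pb$–$Pb$ results [7], $In$–$In$ results [8] and a $p$–$A$ reference at 158 GeV, which leaves an anomalous loss of 20–30% in central $Pb$–$Pb$ collisions [9]. Recent extractions of in-medium quarkonium properties still start from a chosen potential and medium evolution [10].

Here we replace the test of individual models by an inequality valid for all rate functions at once. To our knowledge it is new, though it has precursors. The logarithmic comover formula [11] is a special case of our starting point. Vogt noted that simple comover absorption has the same $A$-dependence as nuclear absorption [12]. The scale invariance of ideal hydrodynamics is familiar from flow studies [13], and threshold models were used in [2,14].

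Section 2 specifies the class of models, and Section 3 derives an exact scaling relation for it. In Section 4 we average over the collision geometry and obtain the bound. Section 5 applies it to SPS data, using hand estimates of the geometry. Section 6 shows in what sense the result is optimal.

## 2. Absorption in an Expanding Medium

Let $m$ be the number of secondaries per unit rapidity and transverse area at the point where a charmonium is produced, and $n$ the corresponding volume density. For isentropic expansion, both measure entropy. We write the proper time at which the density has fallen to $n$ as

$$\tau=R\,\xi\!\left(\frac{m}{Rn}\right), \tag{1}$$

where $R$ is proportional to the transverse size of the system. Of the dilution law $\xi(y)$ we require only

$$\xi(0)=0,\qquad \xi'(0)=1,\qquad \xi'(y)\ \text{non-increasing},\qquad y\,\xi'(y)\ \text{non-decreasing}. \tag{2}$$

Longitudinal expansion [15], $n=m/\tau$, has $\xi=y$. Transverse dilution with $n=m/[\tau(1+\tau^2/R^2)]$ also qualifies. In that case $\xi'=1/(1+3\xi^2)$ and $y\xi'=\xi(1+\xi^2)/(1+3\xi^2)$, whose $\xi$-derivative is $(1+3\xi^4)/(1+3\xi^2)^2>0$.

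A fraction $f_i$ of the $J/\psi$ yield comes from state $i$, with $\sum_i f_i=1$. From a time $\tau_i$ onwards, this state dissociates at a rate $\Gamma_i(n)\ge0$. Its opacity and the total local loss are

$$X_i(m,R)=\int_{\tau_i}^\infty d\tau\,\Gamma_i\big(n(\tau;m,R)\big),\qquad d(m,R)=\sum_i f_i\left(1-e^{-X_i}\right). \tag{3}$$

The functions $\Gamma_i$ are arbitrary, provided the integrals exist. They need not be continuous or monotonic. Any number of hadron species, energy-dependent cross sections, thermal mass shifts and freeze-out are therefore included. For example, $\Gamma=\sigma n$ above a freeze-out density, with $\xi=y$, gives the usual comover form $X=\sigma m\ln(m/m_f)$ for $m>m_f$.

We compare a light system 1 with a heavy system 2, each in a given centrality class. They share the same $\Gamma_i$, $\tau_i$, $f_i$ and $\xi$, and $\eta\equiv R_2/R_1\ge1$. As in [2], cold nuclear effects act equally on all states; otherwise they are unrestricted. Let $p_a(m)$ be the normalized distribution of $m$ among the charmonia that survive these effects in system $a$, with $m\le M$ in both systems. The anomalous loss is then

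$$D_a\equiv1-\frac{\text{measured yield}}{\text{yield expected from cold matter}}=\int dm\,p_a(m)\,d(m,R_a)\equiv\langle d\rangle_a . \tag{4}$$

This framework omits regeneration, coherent quantum evolution and the motion of a charmonium across the medium. Such motion, and transitions between bound states, are treated separately in Section 4.

## 3. The Size Dependence of the Absorption

We first show that $d$ cannot decrease when $m$ or $R$ grows. By Eq. (1), the time spent per unit interval of density is

$$-\frac{\partial\tau}{\partial n}=\frac{m}{n^2}\,\xi'(y)=\frac Rn\,y\,\xi'(y),\qquad y=\frac m{Rn}. \tag{5}$$

By (2), the first form is non-decreasing in $R$ and the second is non-decreasing in $m$. The same holds for $\tau$, which is the integral of (5) from $n$ to infinity. Now write $X_i$ as an integral over $n$. Neither its weight (5) nor its domain $\tau>\tau_i$ can shrink as $m$ or $R$ grows, and the claim follows.

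Next we enlarge $m$ and $R$ by a common factor $\lambda$. Equation (1) gives $n(\lambda\tau;\lambda m,\lambda R)=n(\tau;m,R)$: the larger system passes through the same densities, $\lambda$ times more slowly. Hence

$$X_i(\lambda m,\lambda R)=\lambda\int_{\tau_i/\lambda}^\infty d\tau\,\Gamma_i\big(n(\tau;m,R)\big). \tag{6}$$

This is absolutely continuous in $\lambda$, and differentiation gives, almost everywhere,

$$\lambda\frac{dX_i}{d\lambda}=X_i+\tau_i\,\Gamma_i(n_i), \tag{7}$$

where $n_i$ is the density of the enlarged system at time $\tau_i$. The opacity can thus grow faster than the size only through the rate at the initial density.

For the total loss, Eq. (7) and the inequality $Xe^{-X}\le1-e^{-X}$ give

$$\lambda\frac{d}{d\lambda}\,d\;\le\; d+g,\qquad g\equiv\sum_i f_i\,e^{-X_i}\,\tau_i\Gamma_i(n_i). \tag{8}$$

Note that $g\le\sum_if_i\tau_i\Gamma_i(n_i)$. A lower limit on $g$ is therefore also one on the feed-down average of $\tau\Gamma$.

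Let $n_H$ be the highest density of the hadronic phase. Define $m_0$ by $n(\max_i\tau_i;m_0,R_1)=n_H$, so that for $m>m_0$ and $R\ge R_1$ all the $n_i$ exceed $n_H$. We set

$$\gamma=\sup\{\,g(m,R):\ m_0<m\le M,\ R\ge R_1\,\}. \tag{9}$$

If dissociation occurs only in the hadronic phase, then $\gamma=0$, however large the hadronic cross sections are. In general, Eq. (8) says that $(d+\gamma)/\lambda$ does not increase within the region (9). We conclude that

$$d(\lambda m,\lambda R_1)+\gamma\;\le\;\lambda\,\big[d(m,R_1)+\gamma\big]\qquad(m_0\le m\le\lambda m\le M). \tag{10}$$

## 4. A Bound on Anomalous Suppression

Experiments average over production points, and the two systems have different density profiles. To connect them, choose any $c$ with $m_0\le c\le M/\eta$ and put $k=d(c,R_1)+\gamma$.

At a point of system 2, take $\lambda=\max(m/c,\eta)$. Then $m\le\lambda c\le M$ and $R_2\le\lambda R_1$. Monotonicity and Eq. (10) give $d(m,R_2)+\gamma\le\lambda k$, so that

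$$D_2+\gamma\le\frac kc\,\langle\max(m,\eta c)\rangle_2 . \tag{11}$$

In system 1, define $\tilde d(m)=d(\max(m,m_0),R_1)$. There are three cases.

- For $m\ge c$, monotonicity gives $\tilde d+\gamma\ge k$.
- For $m_0\le m<c$, take $\lambda=c/m$. Then $k\le d(\lambda m,\lambda R_1)+\gamma\le\lambda(\tilde d+\gamma)$.
- For $m<m_0$, the result at $m_0$ gives $\tilde d+\gamma\ge km_0/c\ge km/c$.

Together they yield

$$\langle\tilde d\rangle_1+\gamma\ge\frac kc\,\langle\min(m,c)\rangle_1 . \tag{12}$$

It remains to relate $\langle\tilde d\rangle_1$ to the measured loss. Let $\epsilon<1$ be the probability that $m<m_0$ in system 1, and let $I\le D_1$ be the part of $D_1$ coming from $m\ge m_0$. Monotonicity gives $I\ge(1-\epsilon)\,d(m_0,R_1)$, and hence

$$\langle\tilde d\rangle_1=I+\epsilon\,d(m_0,R_1)\le\frac{D_1}{1-\epsilon}. \tag{13}$$

Eliminating $k$ from Eqs. (11)–(13), we obtain our main result. *Every model of Section 2 satisfies*

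$$\boxed{\;D_2\le\frac{\Lambda}{1-\epsilon}\,D_1+(\Lambda-1)\,\gamma\;},\qquad \Lambda=\frac{\langle\max(m,\eta c)\rangle_2}{\langle\min(m,c)\rangle_1}. \tag{14}$$

Both $\Lambda$ and $\epsilon$ can be calculated in Glauber theory without knowing the dissociation rates. Since $p_1$ and $p_2$ are arbitrary, diffuse surfaces, nuclear deformation and fluctuations of $m$ are all allowed. For longitudinal expansion, $R$ plays no role and we may put $\eta=1$.

For longitudinal expansion the constant can often be reduced. Suppose system 2 is the denser one, in the sense that $\langle m\,\theta(m-t)\rangle/\langle m\rangle$ is at least as large in 2 as in 1 for every $t$. By Eq. (10), $(\tilde d+\gamma)/m$ is non-increasing on $(0,M]$. Its average with weight $m\,p_a(m)$ is then no larger in 2 than in 1. Since $d\le\tilde d$, Eq. (14) holds with

$$\Lambda=\langle m\rangle_2/\langle m\rangle_1 . \tag{15}$$

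This version extends to transitions between bound states, which were introduced in [16]. Take a common starting time $\tau_0$, transition rates $w_{ij}(n)$ and branching ratios $B_i>0$ into the $J/\psi$. Expand the surviving yield in the number $J$ of transitions,

$$\phi\equiv1-d=\sum_J\int d\nu_J\,e^{-H}.$$

Here $H$ is the integrated total exit rate along a history. The measure $d\nu_J$ contains $f_i$ for the initial state and a factor $w_{ij}(B_j/B_i)\,d\tau$ for each transition. If times are labelled by density, then $H\propto m$ and $d\nu_J\propto m^J$. The only other dependence on $m$ is through the initial density $m/\tau_0$. Therefore

$$\phi-m\phi'=\sum_J\int d\nu_J\,e^{-H}(1+H-J)+g\;\le\;\sum_Je^{-J}\!\int d\nu_J+g, \tag{16}$$

where $g=\tau_0\,\partial\phi/\partial\tau_0$ generalizes Eq. (8), and we used $1+x\le e^x$.

Let $W=\int d\tau\,\max_i\sum_jw_{ij}B_j/B_i$, evaluated at $m=M$. Time ordering gives $\int d\nu_J\le W^J/J!$, so that $md'\le d+g+e^{W/e}-1$. With $m_0=\epsilon=0$, the derivation of (15) needs nothing more. It therefore remains valid with $\gamma$ replaced by $\gamma+e^{W/e}-1$, the supremum (9) now running over all $m\le M$.

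Finally, for geometrically similar collisions we can dispense with Eq. (1) and with the nuclear absorption reference. Let all nuclear dimensions, impact parameters and values of $m$ in system 2 be $\lambda$ times those in system 1, with $\lambda>1$. Let the medium be a boost-invariant ideal fluid, with any equation of state and with $\tau n\to m$ as $\tau\to0$. The fluid equations are invariant under a common rescaling of space and time, so density and flow velocity agree at corresponding points.

Let the charmonia move on straight lines, with the same initial momentum distribution in both systems. Their total opacity $Y$ includes exponential nuclear absorption, which is proportional to $\lambda$ for any cross section. As in Eq. (6), corresponding trajectories have

$$Y_2=\lambda Y_1+\delta,\qquad\delta=\int_{\tau_0}^{\lambda\tau_0}\Gamma\,d\tau ,$$

with $\delta$ evaluated in system 2. Let $S_a$ be the total survival probability, and let $\langle\cdot\rangle_s$ denote the average over the survivors in system 1. Jensen's inequality gives

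$$\frac{S_2}{S_1}=\big\langle e^{-(\lambda-1)Y_1-\delta}\big\rangle_s\ge e^{-(\lambda-1)\langle Y_1\rangle_s-\langle\delta\rangle_s},\qquad \langle Y_1\rangle_s\le\ln\langle e^{Y_1}\rangle_s=-\ln S_1 .$$

The mean rate $\bar\Gamma$ between $\tau_0$ and $\lambda\tau_0$ thus obeys

$$\tau_0\bar\Gamma\equiv\frac{\langle\delta\rangle_s}{\lambda-1}\;\ge\;\ln S_1+\frac{\ln(S_1/S_2)}{\lambda-1}, \tag{17}$$

whatever the nuclear absorption cross section and the later history.

## 5. Suppression in the Hadronic Phase

We now apply Eq. (14) to central $S$–$U$ and $Pb$–$Pb$ collisions. The inequality is exact within Section 2, but the geometric numbers below are estimates. Following [2], we take $m$ proportional to the density of wounded nucleons and quote it in those units. For $Pb$–$Pb$ we include their factor $1.4/1.5$ for the lower beam energy.

NA50 gives mean nuclear path lengths $L=7.53$ fm for the most central $S$–$U$ class [17] and $L=9.3$ fm for the $Pb$–$Pb$ classes used below [7]. The mean summed nuclear thickness is $2\rho_0L$, with $\rho_0=0.17\ \mathrm{fm}^{-3}$. This gives 2.56 and $3.16\ \mathrm{fm}^{-2}$.

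For sulphur we take a Gaussian of r.m.s. radius 3.25 fm and treat the uranium thickness behind it as constant. The sulphur thickness $T$ at the production point is then uniform between 0 and $1.45\ \mathrm{fm}^{-2}$, and the uranium thickness is $1.84\ \mathrm{fm}^{-2}$. With a nucleon cross section of 30 mb,

$$m=T+1.84\,(1-e^{-3T}). \tag{18}$$

This has mean 2.14 and maximum 3.26. For lead, a radius of 6.62 fm and a central density of $0.16\ \mathrm{fm}^{-3}$ give $M=3.95$, while $\langle m\rangle_2\simeq2.95$. We consider three cases.

- For longitudinal expansion with ordered densities, Eq. (15) gives $\Lambda=1.38$.
- For longitudinal expansion without this assumption, we take $c=3.26$. A head-on collision of sharp spheres has $\langle\max(m,c)\rangle_2=M[4+(c/M)^5]/5=3.46$, so $\Lambda=1.62$.
- With transverse dilution, the r.m.s. radii give $\eta=5.50/3.25$. For $c=M/\eta=2.34$, Eq. (18) gives $\langle\min(m,c)\rangle_1=1.89$, so $\Lambda=2.09$.

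Weighting with nuclear absorption lowers these averages by up to about 6%. The shifts nearly cancel in the first case; in the other two we apply them to the denominator only. We thus use $\Lambda=1.4$, 1.7 and 2.2.

With $n_H=0.5\ \mathrm{fm}^{-3}$, $\tau_i=1$ fm and 1.5 secondaries per wounded nucleon, Eq. (18) leads to $\epsilon\simeq0.05$. Doubling $\epsilon$ changes the limits below by at most 0.01.

We evaluate the losses in three ways.

**(a) The 1996 data.** The most central $S$–$U$ bin in [2] has survival probability $0.42\pm0.04$. The $J/\psi$ to Drell–Yan ratios are $19.2\pm0.4$ for $S$–$U$ and $8.6\pm0.8$ for $Pb$–$Pb$, and the nuclear survival factors are 0.43 and 0.35. We take a common normalization error of 12%.

**(b) Final $Pb$–$Pb$ data with the NA50 reference.** The two classes with $85<E_T<105$ GeV average to $12.8\pm0.6$ [7]. We omit the last class, which is sensitive to multiplicity fluctuations. For $S$–$U$ we multiply the ratio above by the energy and isospin factor $1.051\pm0.026$ quoted in [4], obtaining 20.2. This value predates the final analysis procedure, so we add a 6% error, the shift which the new line shape caused in $Pb$–$Pb$ [7].

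The reference has $\sigma_{abs}=4.18$ mb and normalization $35.7\times0.969$, with a common error of 9% [7,8]. We approximate the nuclear survival by $\exp(-x+x^2/8)$, with $x=\rho_0\sigma_{abs}L$. This is the second-order cumulant expansion for a relative path-length variance of $1/4$, and it reproduces the Glauber factors in (a) to about 5%. Here it gives 0.607 and 0.545.

**(c) The same ratios with the NA60 cross section.** The value $\sigma_{abs}=7.6\pm0.9$ mb [9] gives nuclear factors 0.425 and 0.360. We normalize to the absolute $S$–$U$ survival probability in (a), with a common error of 13%.

Solving Eq. (14) for $\gamma$ and propagating the errors to first order gives Table 1.

| Input | $D_1$ | $D_2$ | $\Lambda=1.4$ | $\Lambda=1.7$ | $\Lambda=2.2$ |
|---|---|---|---|---|---|
| (a) | 0.023 | 0.46 | $1.07\pm0.30$ | $0.60\pm0.22$ | $0.34\pm0.18$ |
| (b) | 0.039 | 0.32 | $0.66\pm0.30$ | $0.36\pm0.22$ | $0.19\pm0.17$ |
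| (c) | 0.013 | 0.26 | $0.60\pm0.28$ | $0.34\pm0.21$ | $0.19\pm0.18$ |

*Table 1: Lower limits on $\gamma$. Dissociation confined to the hadronic phase has $\gamma=0$. For $\tau_i=1$ fm, $\gamma=0.5$ requires a mean width of at least 100 MeV.*

The result can also be read as a prediction. Any hadronic-phase explanation of the final $Pb$–$Pb$ loss requires an anomalous loss in central $S$–$U$ collisions of at least 11–14%, or 18–22% if $\Lambda=1.4$. The measured values are $0.04\pm0.11$ and $0.01\pm0.13$.

Rows (b) and (c) agree closely, so the value of $\sigma_{abs}$ matters little. Its energy dependence matters more: using 6.8 mb at 200 GeV and 7.6 mb at 158 GeV roughly halves the limits in row (c).

Let us comment on existing comover models. They apply hadronic cross sections far above $n_H$ and so have $\gamma>0$. For $X=\sigma m\ln(m/m_f)$, the function $g=\sigma me^{-X}$ peaks where $\sigma m[1+\ln(m/m_f)]=1$. The parameters tested by KLNS give $\gamma=0.22$. Those of [4], $\sigma=0.65$ mb and $m_f=1.15\ \mathrm{fm}^{-2}$, give $\gamma=0.20$.

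The rejected and the successful model therefore have almost the same onset. They differ in the room left for $D_1$. The fit in [4], made to preliminary data, used a normalization of 47, well above the later reference value in (b).

Equation (17) gives a second test, using $In$–$In$ collisions. The central NA60 bin has a $J/\psi$ to Drell–Yan ratio of $17.8\pm1.6$, with 76% of the nucleons participating [8]. The three most central forward-energy classes in $Pb$–$Pb$ average to $13.1\pm0.5$, with 75% [7]. With $\lambda=(208/115)^{1/3}=1.218$ and the $p$–$p$ value $35.7\pm3.0$, we find $\tau_0\bar\Gamma\ge0.7\pm0.5$. This neglects initial-state effects and the fixed thickness of the nuclear surface. An effective $\lambda=1.3$ would give $0.3\pm0.4$.

We conclude that the final SPS data favour dissociation above hadronic densities, but that these tests do not establish it.

## 6. Suppression above a Density Threshold

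We now ask which rate produces the steepest onset. Consider longitudinal expansion, and rates with $\tau_0\Gamma(n)\le\gamma_0$ at all densities. Among them is the threshold rate

$$\Gamma_c(n)=\frac{\gamma_0}{\tau_0}\,\theta\!\left(n-\frac{m_c}{\tau_0}\right),\qquad X_c(m)=\gamma_0\max\!\left(\frac m{m_c}-1,\,0\right). \tag{19}$$

For $\gamma_0\to\infty$ it gives complete suppression inside a hot region, as in [2,14].

Take any admissible opacity $X$ and any point $m_*$, and choose $m_c\le m_*$ so that $X_c(m_*)=X(m_*)$. By Eq. (7), $(X+\gamma_0)/m$ is non-increasing, and at $m_*$ it equals $\gamma_0/m_c$. Since also $X\ge0$,

$$X\ge X_c\quad(m\le m_*),\qquad X\le X_c\quad(m\ge m_*). \tag{20}$$

No admissible rate gives less suppression below $m_*$, or more above it.

This property survives the average over geometry whenever $p_2/p_1$ is non-decreasing in $m$. For any $t>0$, the function $tp_1-p_2$ then changes sign at most once, from positive to negative. Placing $m_*$ at the sign change, we get

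$$t(1-D_1)-(1-D_2)=\int dm\,(tp_1-p_2)\,e^{-X}\le\int dm\,(tp_1-p_2)\,e^{-X_c}. \tag{21}$$

If the sign does not change, the same holds with $m_c\to0$ or $m_c\to\infty$.

The maximum of the right side over $m_c$ bounds each state, and hence any feed-down mixture. As $t$ varies, these bounds form the concave envelope of the curve $(D_1,D_2)$ traced by the threshold models. Each point of the envelope is a mixture of at most two points of that curve, endpoints included.

With free feed-down fractions, *the largest possible $D_2$ at given $D_1$ is therefore attained by sequential suppression with at most two thresholds.* The search over all rate functions reduces to a one-parameter Glauber calculation.

Equation (19) also shows that the coefficients in Eq. (14) cannot be lowered in general. For uniform densities $m_2=\Lambda m_1$ and $m_c\le m_1$, it gives $X_2=\Lambda X_1+(\Lambda-1)\gamma_0$. This is Eq. (14) with equality, to first order in $X_1$ and $\gamma_0$. It also satisfies Eq. (17) with exact equality.

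These results constrain a rate and leave its microscopic origin open. A positive $\gamma$ would show that charmonium dissociates in matter denser than $n_H$. To identify that matter as deconfined, one needs the equation of state.

## 7. Conclusions

- For arbitrary density-dependent rates, the anomalous loss in a heavy system is bounded by Eq. (14). If dissociation is confined to the hadronic phase, the bound contains no dissociation cross section. This extends the KLNS argument from one comover formula to the whole class of Section 2.
- For similar nuclei, Eq. (17) allows ideal transverse flow and moving charmonia, and it needs no value of $\sigma_{abs}$.
- Among bounded rates with longitudinal expansion, a density threshold gives the steepest onset.
- The 1996 data lie 1.9 to 3.6 standard deviations beyond the hadronic-phase limit, and the final data 1.1 to 2.2, depending on the assumptions about expansion and geometry. We do not claim an experimental exclusion.

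Two measurements would make the test much stronger.

- A light and a heavy system should be measured at the same energy, together with their $p$–$A$ reference. An error of 0.03 on $D_1$ would test the required loss of 11–14% at about four standard deviations, if $D_2$ keeps its present value and is known as precisely.
- Central $In$–$In$ and $Pb$–$Pb$ yields with 2% errors would reduce the experimental error in Eq. (17) from 0.5 to below 0.2.

At that precision, the estimates of Section 5 should be replaced by a full Glauber evaluation.

## References

[1] T. Matsui and H. Satz, Phys. Lett. B178 (1986) 416.

[2] D. Kharzeev, C. Lourenço, M. Nardi and H. Satz, Z. Phys. C74 (1997) 307, hep-ph/9612217.

[3] N. Armesto and A. Capella, Phys. Lett. B430 (1998) 23; N. Armesto, A. Capella and E. G. Ferreiro, Phys. Rev. C59 (1999) 395.

[4] A. Capella and D. Sousa, nucl-th/0303055.

[5] O. Linnyk, E. L. Bratkovskaya and W. Cassing, arXiv:0808.1504.

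[6] L. Maiani, F. Piccinini, A. D. Polosa and V. Riquer, Nucl. Phys. A748 (2005) 209.

[7] B. Alessandro et al. (NA50), Eur. Phys. J. C39 (2005) 335, hep-ex/0412036.

[8] R. Arnaldi et al. (NA60), Phys. Rev. Lett. 99 (2007) 132302, arXiv:0706.4361.

[9] R. Arnaldi (NA60), arXiv:0907.5004.

[10] J. Liu, K. Zhou and B. Chen, arXiv:2604.09198.

[11] S. Gavin, M. Gyulassy and A. Jackson, Phys. Lett. B207 (1988) 257; R. Vogt, M. Prakash, P. Koch and T. H. Hansson, Phys. Lett. B207 (1988) 263.

[12] R. Vogt, hep-ph/9708294.

[13] R. S. Bhalerao, J.-P. Blaizot, N. Borghini and J.-Y. Ollitrault, Phys. Lett. B627 (2005) 49.

[14] J.-P. Blaizot and J.-Y. Ollitrault, Phys. Rev. Lett. 77 (1996) 1703.

[15] J. D. Bjorken, Phys. Rev. D27 (1983) 140.

[16] A. Capella, A. Kaidalov, A. Kouider Akil and C. Gerschel, Phys. Lett. B393 (1997) 431.

[17] B. Alessandro et al. (NA50), nucl-ex/0612013.
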